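# Integral Chow rings of twisted toric stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Stanley–Reisner presentation for integral Chow rings of toric stacks twisted by a Galois or monodromy action. It applies to toric stacks with retract rational torus over any field, and to quotients of toric varieties by abelian-by-cyclic monomial groups.

## Introduction

Few smooth stacks have an integral Chow ring, in the sense of Totaro and Edidin–Graham ([To1], [EG]), that is known by generators and relations. Toric stacks are an important exception.

**Theorem** (Iwanari [I]). *Let $\mathscr X$ be the toric stack of a stacky fan whose rays span, over an algebraically closed field of characteristic zero. Then $A^*(\mathscr X)$ is the Stanley–Reisner ring of the stacky fan.*

There are extensions to generic stabilizers and Artin stacks ([JT], [Su]), and a version for toric bundles ([SU]). In all of them the torus is split and the boundary divisors are not permuted.

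Removing this restriction brings in toric varieties and stacks over non-closed fields ([ELST]), and orbifolds with nonabelian stabilizers. The Chow ring is then no longer the invariant part of the split Chow ring. It can even have torsion of an order that does not occur in the split case (Example 2.9 (i)).

Our main result says that the presentation survives once the relations are closed under norms and transfers. Over a field it reads as follows.

**Theorem** (cf. Corollary 2.6). *Let $k$ be any field, and let $\Gamma=\mathrm{Gal}(L/k)$ be a finite Galois group acting on a stacky fan whose rays span. Let $\mathscr X$ be the corresponding toric stack over $k$. Assume that its torus is retract rational; no assumption is needed if $k$ is finite or $k=\mathbb R$.*

*Choose permutation modules and a sequence*
$$\mathbb Z[R]\to\mathbb Z[E]\to \mathrm{Pic}(\mathscr X_L)\to0$$
*that is exact on the invariants of every subgroup. For $j\in R$ let $\ell_j\in\mathbb Z[E]$ be its image. For the rays $\rho$ choose equivariant lifts $\ell_\rho\in\mathbb Z[E]$ of the boundary classes. Then*
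$$A^*(\mathscr X)\cong\mathbb Z[x_e: e\in E]^\Gamma\Big/\Big\langle \mathrm{tr}_{\Gamma_J}^\Gamma\Big(f\prod_{j\in J}\ell_j\Big)\Big\rangle .$$
*Here $J$ is a nonempty subset of $R$ or a set of rays spanning no cone, $\Gamma_J$ is its stabilizer, and $f\in\mathbb Z[x_e]^{\Gamma_J}$.*

Theorem 2.4 gives the general statement, over a smooth quotient stack as base. It allows generic, wild and positive-dimensional stabilizers. Over the base $B\Gamma$ it presents $A^*(BG)$ for every finite group $G$ with an abelian normal subgroup and cyclic quotient (Corollary 2.7).

For an arbitrary torus we do not determine the whole ring. We prove the formula at every prime whose Sylow subgroup in $\Gamma$ is cyclic, and we show that the generators always suffice in degrees at most two. Both restrictions are real: the formula can fail in degree three, and retract rationality cannot be dropped (Proposition 2.8).

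The closest earlier results concern the classifying stack $BT$ of a torus over a field. The quasi-trivial case goes back to Karpenko's Weil transfer ([Ka]). Sala ([Sa]) determined $A^*(BT)$ when $T$ has a resolution by special tori. His setting is the case of Theorem 2.4 in which the base is a field, the stabilizer is a torus and there is no fan, and our hypothesis is modelled on his. For $A^2(BT)$ see [BM] and [Sc], and for the $K$-theory of non-split toric varieties see [MP]. The lattice methods come from [EM] and [CTS]; Kang ([Kg]) applied them to Noether's problem for abelian-by-cyclic groups. Norms of line bundles were studied in [FM]. Earlier calculations of $A^*(BG)$ are collected in [To2].

In Section 1 we describe a twisted toric stack by collections of line bundles, following Cox ([C]) and [I]. This exhibits it as a retract of an open substack of a vector bundle over a simple classifying stack. In Section 2 we compute the Chow rings and give examples.

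**Notations and Conventions.** We work over an arbitrary field $k$. A *quotient stack* is a stack $[Y/G]$, where $Y$ is smooth and quasi-projective and $G$ is a linear algebraic group acting with a linearized ample line bundle. We use excision, homotopy invariance, base change and the projection formula as in [EG].

Fix a connected quotient stack $B$ and a connected Galois cover $\tilde B\to B$ with finite group $\Gamma$. For a $B$-stack $\mathscr Z$ and a finite $\Gamma$-set $I$, put
$$\tilde{\mathscr Z}=\mathscr Z\times_B\tilde B,\qquad \mathscr Z_I=(\tilde{\mathscr Z}\times I)/\Gamma .$$
The map $\mathscr Z_I\to\mathscr Z$ is finite étale, and $\mathrm{tr}$ denotes push-forward along it.

We regard a line bundle $\mathcal N$ on $\mathscr Z_I$ as an equivariant family $(\mathcal N_i)_{i\in I}$ on $\tilde{\mathscr Z}$. If $\mathcal J$ is a $\Gamma$-stable set of subsets of $I$, the family $(\bigoplus_{i\in J}\mathcal N_i)_{J\in\mathcal J}$ is a vector bundle on $\mathscr Z_{\mathcal J}$. Its top Chern class is the *norm*
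$$\mathrm{Nm}_{\mathcal J}(\mathcal N)\in A^*(\mathscr Z_{\mathcal J}).$$
For a line bundle $\mathcal L$ on $\mathscr Z_E$ and $c\in\mathbb Z[E]$, put $\mathcal L^c=\bigotimes_e\mathcal L_e^{c_e}$. An equivariant map $w:I\to\mathbb Z[E]$ thus gives a line bundle $\mathcal L^w$ on $\mathscr Z_I$.

A $\Gamma$-lattice $P$ is *invertible* if it is a direct summand of a permutation lattice. In that case $H^1(H,P)=0$ for all $H\le\Gamma$. Moreover, maps from $P$ lift along any homomorphism that is surjective on $H$-invariants for all $H$.

## 1. Twisted collections

Let $F$ be a finite $\Gamma$-set and $\Delta$ a $\Gamma$-stable simplicial complex on $F$. We require $\emptyset\in\Delta$, but singletons need not be faces. For a line bundle $\mathcal D$ on $\mathscr Z_F$, let $U_\Delta(\mathscr Z,\mathcal D)$ be the open substack of the vector bundle $\bigoplus_\rho\mathcal D_\rho$ over $\mathscr Z$ where $\{\rho:u_\rho=0\}\in\Delta$.

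**Definition 1.1.** Let $A$ be a finitely generated $\Gamma$-module, and let $S$ be the $B$-group of multiplicative type with character module $A$. Let $\mathscr G\to B$ be a gerbe banded by $S$, and let $\mathcal D$ be a line bundle on $\mathscr G_F$. We call $\mathscr X=U_\Delta(\mathscr G,\mathcal D)$ a *twisted toric stack* over $B$.

A vector bundle on $\tilde{\mathscr G}$ is the direct sum of its weight parts, which are indexed by $A$. A bundle of weight zero descends canonically to $\tilde B$.

**Example 1.2.** (i) Let $\Gamma$ act on a stacky fan in a lattice $N$, with dual $M$ and ray generators $n_\rho$. Let $F$ be the set of rays. If they do not span $N_{\mathbb R}$, add to $F$ a $\Gamma$-set of lattice vectors that do span and that belong to no face. Define $A$ by
$$0\to M\to\mathbb Z[F]\to A\to0,\qquad m\mapsto\sum_\rho\langle m,n_\rho\rangle\rho .$$
Take $\mathscr G=BS$, and let $\mathcal D_\rho$ be given by the character $\rho$.

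For $\Gamma=1$ this is the usual quotient presentation of a toric stack ([I, Corollary 1.9], [JT]). For $B=\operatorname{Spec}k$ it is the Galois twist that contains the torus $T$ with character lattice $M$. Non-singular fans with primitive $n_\rho$ give the smooth toric models of $T$, including $T$ itself.

(ii) Let $1\to S\to G\to\Gamma\to1$ be an extension with $S$ diagonalizable. Let $G$ act on $\mathbb A^F$ by monomial matrices, with $S$ acting diagonally. Take $B=B\Gamma$ and $\mathscr G=BG$. Then $\mathscr X=[U/G]$, where $U\subset\mathbb A^F$ is the toric open set defined by $\Delta$.

**Definition 1.3.** A *presentation* of $\mathscr X$ consists of finite $\Gamma$-sets $E$ and $R$, a line bundle $\mathcal L$ on $\mathscr G_E$, and an equivariant map $r:R\to\mathbb Z[E]$, such that
$$\mathbb Z[R]^H\xrightarrow{\ r\ }\mathbb Z[E]^H\xrightarrow{\text{weight of }\mathcal L}A^H\to0$$
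is exact for every $H\le\Gamma$. We put $C=\ker(\mathbb Z[E]\to A)$.

A presentation exists if, for every $H$, each element of $A^H$ is the weight of a line bundle on $\mathscr G_{\Gamma/H}$. Indeed, give $E$ one orbit $\Gamma/H$ for each generator of each $A^H$, and build $R$ in the same way from $C$.

This condition holds whenever $\mathscr G=BS$. It also holds in Example 1.2 (ii) when $k=\mathbb C$ and $\Gamma$ is cyclic, because invariant characters extend across cyclic quotients.

A *special resolution* of $A$ is an exact sequence $0\to C'\to P'\to A\to0$ with $C'$ and $P'$ invertible.

**Lemma 1.4.**

1. *If $A$ has a special resolution, then in every presentation $r:\mathbb Z[R]\to C$ has an equivariant section.*
2. *If all Sylow subgroups of $\Gamma$ are cyclic, every $A$ has a special resolution.*
3. *In Example 1.2 (i) over a field, $A$ has a special resolution if $T$ is retract rational.*

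*Proof.* (1) Both $P'\to A$ and $\mathbb Z[E]\to A$ are surjective on all invariants, so each lifts along the other. Their fibre product is therefore isomorphic both to $C\oplus P'$ and to $C'\oplus\mathbb Z[E]$. Hence $C$ is invertible, and its identity map lifts to $\mathbb Z[R]$.

(2) Choose $\mathbb Z[E]\to A$ surjective on all invariants. Its kernel $C$ satisfies $H^1(H,C)=0$ for all $H$. When all Sylow subgroups are cyclic, every such lattice is invertible, by the theorem of Endo and Miyata ([EM, Theorem 1.5]).

(3) By (2) we may assume that $k$ is infinite. Saltman's criterion ([S, Theorem 3.14]) gives an exact sequence $0\to M\to\mathbb Z[I]\to\Phi\to0$ with $\Phi$ invertible. Let $P'$ be the pushout of $\mathbb Z[I]\leftarrow M\to\mathbb Z[F]$. It is an extension of $\Phi$ by $\mathbb Z[F]$, and $\mathrm{Ext}^1_\Gamma(\Phi,\mathbb Z[F])=0$. So $P'$ is invertible, and $0\to\mathbb Z[I]\to P'\to A\to0$ is a special resolution. ∎

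Fix a presentation. Let $\mathscr P$ be the stack whose objects over a $B$-scheme $Y$ are the line bundles on $Y_E$. Let $\mathcal E$ be the universal line bundle on $\mathscr P_E$. The stack $\mathscr P$ is smooth and is affine over $B\times BGL_{|E|}$, so it is a quotient stack.

Lift the weights of $\mathcal D$ to an equivariant map $w:F\to\mathbb Z[E]$. Then $\mathcal D=\mathcal L^w\otimes\mu$ for a line bundle $\mu$ on $B_F$. For $c\in C$ the bundle $\mathcal L^c$ has weight zero, so it descends to a line bundle $\lambda_c$ on $\tilde B$. This descent is compatible with tensor products and with $\Gamma$. Over $\mathscr P$ we put
$$\mathcal D'=\mathcal E^w\otimes\mu,\qquad \mathcal N_c=\mathcal E^c\otimes\lambda_c^{-1}.$$

**Definition 1.5.** A *twisted collection* on a $B$-scheme $Y$ consists of:

- a line bundle $\mathcal E$ on $Y_E$;
- an equivariant family of trivializations $t_c$ of $\mathcal N_c$ on $\tilde Y$, for $c\in C$, with $t_c\otimes t_{c'}=t_{c+c'}$;
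- a section $u$ of $\mathcal D'$ whose zero set over each point of $\tilde Y$ is a face of $\Delta$.

Let $\mathcal N$ be the line bundle $(\mathcal N_{r(j)})_{j\in R}$ on $\mathscr P_R$. Regard $\Delta$ as a complex on $F\sqcup R$, and set
$$\mathscr Y=U_\Delta(\mathscr P,\mathcal D'\sqcup\mathcal N).$$
Thus $\mathscr Y$ classifies $\mathcal E$, $u$, and equivariant trivializations $t_j$ of the $\mathcal N_{r(j)}$, with no relations imposed among the $t_j$.

**Proposition 1.6.** *The stack $\mathscr X$ is the stack of twisted collections. In particular it is a quotient stack, and there is a morphism $i:\mathscr X\to\mathscr Y$ over $\mathscr P$. If $A$ has a special resolution, then $i$ has a left inverse $\pi:\mathscr Y\to\mathscr X$ over $\mathscr P$.*

*Proof.* Let $\mathscr G'$ classify the first two data of Definition 1.5. It is a torsor over $\mathscr P$ under the torus $Q$ with character lattice $C$. The bundle $\mathcal L$, with its canonical trivializations, defines $\mathscr G\to\mathscr G'$.

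Whether this map is an isomorphism can be checked fppf locally on $B$. We may therefore assume that the cover is trivial, that $\mathscr G=BS$, and that each $\mathcal L_e$ is given by a character. The map becomes $BS\to[Q/\mathbb G_m^E]$. It is an isomorphism because
$$1\to S\to\mathbb G_m^E\to Q\to1$$
is exact. Adding the section $u$ proves the first assertion. Define $i$ by $t_j=t_{r(j)}$.

Now let $\sigma:C\to\mathbb Z[R]$ be the section given by Lemma 1.4 (1). At a point of $\mathscr Y$, tensor products of the $t_j$ give trivializations $t_b$ of $\mathcal N_{r(b)}$ for all $b\in\mathbb Z[R]$. These are multiplicative and equivariant. Define $\pi$ by $t_c=t_{\sigma(c)}$, leaving $\mathcal E$ and $u$ unchanged. Since $r\sigma=\mathrm{id}$, multiplicativity gives $\pi i=\mathrm{id}$. ∎

## 2. Integral Chow Rings of Twisted Toric Stacks

**Definition 2.1.** Let $E(d)\subset\mathbb N^E$ be the $\Gamma$-set of monomials of degree $d$. The *twisted polynomial ring* is
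$$\mathsf P=\bigoplus_{d\ge0}A^{*-d}(B_{E(d)}).$$
Its product is $\alpha\beta=a_*(p_1^*\alpha\cdot p_2^*\beta)$, where $a:E(d)\times E(d')\to E(d+d')$ is addition.

Let $x^m$ denote the top Chern class of $\bigoplus_e\mathcal E_e^{\oplus m(e)}$. As $m$ varies in $E(d)$, this is a single class on $\mathscr P_{E(d)}$.

**Proposition 2.2.** *The map $\theta:\mathsf P\to A^*(\mathscr P)$, $\alpha\mapsto\mathrm{tr}(\alpha\,x^m)$, is an isomorphism of graded rings.*

*Proof.* The Whitney formula gives $x^mx^{m'}=x^{m+m'}$ on $\mathscr P_{E(d)\times E(d')}$. By base change and the projection formula, $\theta$ is a ring homomorphism.

Fix $n$. Let $W\subset\bigoplus_e\mathcal E_e^{\oplus(n+1)}$ be the open substack where, for each $e$, the $n+1$ coordinates do not all vanish. Its complement has codimension $n+1$, so $A^i(\mathscr P)=A^i(W)$ for $i\le n$. The projection $q:W\to B$ is proper, and $\tilde W=\tilde B\times(\mathbb P^n)^E$. Put $I=\{0,\dots,n\}^E$. It suffices to show that $\theta:A^*(B_I)\to A^*(W)$ is bijective.

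*Surjectivity.* Let $Z\subset W_I$ be the locus where, over $m\in I$, the first $m(e)$ coordinates of the $e$-th factor vanish for every $e$. Its class is $x^m$. The open part $Z^\circ$, where the next coordinate of each factor is nonzero, is a vector bundle over $B_I$.

Let $W_d$ be the image of the part of $Z$ with $|m|\ge d$. The part of $Z^\circ$ with $|m|=d$ maps isomorphically onto $W_d\setminus W_{d+1}$. By homotopy invariance every class on this stratum is pulled back from $B_I$, and so extends to $Z$. Excision and descending induction on $d$ show that $\theta$ is surjective.

*Injectivity.* For $\beta\in A^*(W)$ put
$$\psi(\beta)=q_*\big(x^{n-m'}\cdot\beta|_{W_I}\big)\in A^*(B_I).$$
Then $\psi\theta(\alpha)=p_{2*}\big(p_1^*\alpha\cdot q_*x^{m+n-m'}\big)$, computed on $B_{I\times I}$. There are three cases.

- If $m(e)>m'(e)$ for some $e$, the bundle defining $x^{m+n-m'}$ has the summand $\bigoplus_{m(e)>m'(e)}\mathcal E_e^{\oplus(n+1)}$. This summand has a nowhere vanishing section, so the class is zero.
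- If $m\le m'$ and $m\ne m'$, the degree of the class is less than the relative dimension of $q$. Its push-forward is zero.
- If $m=m'$, it is the class of a section of $q$, with push-forward $1$.

Hence $\psi\theta=\mathrm{id}$. ∎

From now on we identify $\mathsf P$ with $A^*(\mathscr P)$. Applied to the components of $B_{\mathcal J}$, the proposition also describes $A^*(\mathscr P_{\mathcal J})$.

**Definition 2.3** (Stanley–Reisner ring). Let $\mathcal R$ be the set of nonempty subsets of $R$, and let $\mathcal F$ be the set of subsets of $F$ that are not in $\Delta$. Define ideals of $\mathsf P$ by
$$I_R=\mathrm{tr}\big(A^*(\mathscr P_{\mathcal R})\cdot\mathrm{Nm}_{\mathcal R}(\mathcal N)\big),\qquad J_\Delta=\mathrm{tr}\big(A^*(\mathscr P_{\mathcal F})\cdot\mathrm{Nm}_{\mathcal F}(\mathcal D')\big).$$
The *Stanley–Reisner ring* of the presentation is $\mathrm{SR}=\mathsf P/(I_R+J_\Delta)$.

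For $\Gamma=1$ and $B=\operatorname{Spec}k$, these are the usual linear and monomial ideals.

**Theorem 2.4.** *Let $\mathscr X$ be a twisted toric stack with a presentation. Pull-back along $\mathscr X\to\mathscr P$ induces a homomorphism of graded rings*
$$\varphi:\mathrm{SR}\to A^*(\mathscr X).$$

1. *If $A$ has a special resolution, then $\varphi$ is an isomorphism. This is always the case when all Sylow subgroups of $\Gamma$ are cyclic.*
2. *If $A$ has a special resolution as a module over a subgroup $H$, then $[\Gamma:H]$ kills the kernel and cokernel of $\varphi$. In particular, $\varphi\otimes\mathbb Z_{(p)}$ is an isomorphism when the Sylow $p$-subgroup of $\Gamma$ is cyclic.*
3. *In all cases, $(i-1)!$ kills the cokernel of $\varphi$ in degree $i\ge1$.*

We first compute the effect of removing the coordinate subspaces.

**Lemma 2.5.** *Let $\mathscr Z$ be a quotient stack over $B$, let $\mathcal D$ be a line bundle on $\mathscr Z_F$, and let $\mathcal J$ be the set of non-faces of $\Delta$. Then*
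$$A^*(U_\Delta(\mathscr Z,\mathcal D))=A^*(\mathscr Z)\big/\mathrm{tr}\big(A^*(\mathscr Z_{\mathcal J})\cdot\mathrm{Nm}_{\mathcal J}(\mathcal D)\big).$$

*Proof.* Put $V=\bigoplus_\rho\mathcal D_\rho$, and let $Z=V\setminus U_\Delta$ with its reduced structure. Let $V'\subset V_{\mathcal J}$ be the subbundle where, over $J\in\mathcal J$, the coordinates in $J$ vanish. The map $V'\to Z$ is finite.

Filter $Z$ by the number $s$ of vanishing coordinates. Consider the open part of $V'$ where $|J|=s$ and no other coordinate vanishes. It maps isomorphically onto the $s$-th stratum, as one checks after pulling back to $\tilde B$. By excision and descending induction on $s$, the push-forward $A_*(V')\to A_*(Z)$ is surjective.

Thus $A^*(U_\Delta)$ is the cokernel of $A_*(V')\to A_*(V)$. The quotient bundle $V_{\mathcal J}/V'$ has top Chern class $\mathrm{Nm}_{\mathcal J}(\mathcal D)$. Under homotopy invariance the map is therefore $\beta\mapsto\mathrm{tr}(\beta\cdot\mathrm{Nm}_{\mathcal J}(\mathcal D))$. ∎

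*Proof of Theorem 2.4.* Apply Lemma 2.5 to $\mathscr Y$. The non-faces contained in $F$ contribute $J_\Delta$, and those contained in $R$ contribute $I_R$. If a non-face $J$ meets $R$, its norm is a multiple of the norm of $J\cap R$. The projection formula for the equivariant map $J\mapsto J\cap R$ then shows that its contribution lies in $I_R$. Hence
$$A^*(\mathscr Y)=\mathrm{SR},$$
and $\varphi=i^*$ is well defined.

(1) Let $\pi$ be the left inverse of Proposition 1.6. Since $i^*\pi^*=\mathrm{id}$, the map $i^*$ is surjective.

Suppose that $i^*\beta=0$, and write $\beta=\alpha|_{\mathscr Y}$ with $\alpha\in A^*(\mathscr P)$. Then $\alpha|_{\mathscr X}=0$. Because $\pi$ is a morphism over $\mathscr P$, we get $\beta=\pi^*(\alpha|_{\mathscr X})=0$. So $i^*$ is injective. The last assertion of (1) is Lemma 1.4 (2).

(2) The presentation pulls back to a presentation over $B'=\tilde B/H$, where $i^*$ is bijective by (1). The map $i^*$ commutes with pull-back and push-forward along $B'\to B$. The composite of these two is multiplication by $[\Gamma:H]$, which proves (2).

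(3) We first show that every vector bundle $\mathcal V$ on $\mathscr G$ is pulled back from $\mathscr P$. Let $\Omega\subset A$ be its finite $\Gamma$-set of weights. The weight decomposition writes $\mathcal V$ as the push-forward of the bundle $(\mathcal V_a)_{a\in\Omega}$ on $\mathscr G_\Omega$.

Lift $\Omega\to A$ to an equivariant map $v:\Omega\to\mathbb Z[E]$. Then $(\mathcal V_a)=\mathcal L^v\otimes\mathcal W$ for a bundle $\mathcal W$ on $B_\Omega$. So $\mathcal V$ is the pull-back of the push-forward of $\mathcal E^v\otimes\mathcal W$ from $\mathscr P_\Omega$ to $\mathscr P$.

Next, $A^i(\mathscr G)=A^i(V^\circ)$ for a smooth quasi-projective scheme $V^\circ$ that is open in a vector bundle over $\mathscr G$. The map $K_0(\mathscr G)\to K_0(V^\circ)$ is surjective, by Thomason's resolution, homotopy and localization theorems ([Th]). For a subvariety $Z\subset V^\circ$ of codimension $i$ we have
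$$c_i(\mathcal O_Z)=(-1)^{i-1}(i-1)!\,[Z]$$
by [F, Example 15.3.1]. Hence $(i-1)!\,A^i(\mathscr G)$ lies in the image of $A^i(\mathscr P)$. Finally, $A^*(\mathscr G)\to A^*(\mathscr X)$ is surjective by Lemma 2.5. ∎

**Corollary 2.6.** *Let $B=\operatorname{Spec}k$. Put $\ell_j=r(j)$ for $j\in R$ and $\ell_\rho=w(\rho)$ for $\rho\in F$. Then*
$$\mathrm{SR}=\mathbb Z[x_e]^\Gamma\Big/\sum_{J\in\mathcal R\sqcup\mathcal F}\mathrm{tr}^\Gamma_{\Gamma_J}\Big(\mathbb Z[x_e]^{\Gamma_J}\prod_{j\in J}\ell_j\Big).$$
*This ring is $A^*(\mathscr X)$ if $k$ is finite, if $k=\mathbb R$, or if $\mathscr X$ is as in Example 1.2 (i) with $T$ retract rational.*

*Proof.* By Proposition 2.2, $\mathsf P$ is free on the orbits of monomials. Pull-back to $\tilde B$ therefore identifies it with $\mathbb Z[x_e]^\Gamma$, and the same holds for each subgroup of $\Gamma$. Under this identification, norms become products of linear forms and transfers become sums over cosets. Now apply Theorem 2.4 (1) and Lemma 1.4. ∎

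**Corollary 2.7.** *Let $k=\mathbb C$, and let $G$ be a finite group with an abelian normal subgroup $S$ such that $\Gamma=G/S$ is cyclic.*

1. *We have $A^*(BG)=\mathsf P/I_R$. This ring is additively generated by transfers of Euler classes of representations of subgroups. For every smooth quasi-projective $Y$,*
$$A^*(BG\times Y)=A^*(BG)\otimes A^*(Y).$$
2. *Suppose that $\Gamma$ has prime order $p$, and write $A^*(B\Gamma)=\mathbb Z[t]/(pt)$. Then $A^*(BG)$ is the quotient of $\mathbb Z[x_e,t]^\Gamma$ by the following relations, where $f$ runs over $\mathbb Z[x_e]$:*
   - $t\cdot\mathrm{tr}(f)$;
   - $\ell_j-n_jt$, *for each fixed $j\in R$, where $c_1(\lambda_{r(j)})=n_jt$;*
   - $\mathrm{tr}(f\ell_j)$ *and* $\prod_{\gamma\in\Gamma}\gamma\ell_j-t^{p-1}\ell_j^{\rm fix}$, *for each non-fixed $j\in R$.*

   *Here $\ell^{\rm fix}$ is the part of $\ell$ that involves only the fixed variables.*

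*Proof.* (1) Apply Theorem 2.4 to Example 1.2 (ii) with $F=\emptyset$. Each $B_I$ is a disjoint union of classifying stacks of cyclic groups, whose Chow rings are generated by first Chern classes. So the generators $\mathrm{tr}(\alpha x^m)$ are sums of transferred Euler classes.

Now apply the theorem over $B\Gamma\times Y$, with $Y$ connected. Since $A^*(B\mu_n\times Y)=A^*(Y)[t]/(nt)$, the resulting presentation is the previous one tensored with $A^*(Y)$.

(2) Definition 2.1 gives $\mathsf P=\mathbb Z[x_e,t]^\Gamma/(t\cdot\mathrm{tr}f)$. A subset of $R$ either has trivial stabilizer or is a union of orbits. So $I_R$ is generated by the $\mathrm{tr}(f\ell_j)$ and the norms of single orbits. It remains to compute the norm $\nu$ of a linear form $\ell$ along a free orbit.

The difference $\nu-\prod\gamma\ell$ vanishes on $\tilde{\mathscr P}$. It therefore lies in $t\,\mathbb F_p[x^O,z,t]$, where $z$ runs over the fixed variables and $x^O$ is the product of the variables in a free orbit $O$.

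We have $\mathscr P=B(\mathbb G_m^E\rtimes\Gamma)$. Restrict to the subgroup $(\mathbb G_m^E)^\Gamma\times\Gamma$ and reduce modulo $p$. Transfers map to zero, and $x^O$ maps to $\bar x_O^p-t^{p-1}\bar x_O$, where $\bar x_O$ is the common restriction of the characters in $O$. This map is injective on $t\,\mathbb F_p[x^O,z,t]$.

Write $\bar\ell=\sum a_O\bar x_O+\sum c_zz$ for the restriction of $\ell$. Then $\nu$ maps to $\bar\ell^p-t^{p-1}\bar\ell$. On the other hand, $\prod\gamma\ell\equiv\sum a_Ox^O+\sum c_zz^p$ modulo transfers. Subtracting gives $\nu-\prod\gamma\ell=-t^{p-1}\sum c_zz$. ∎

The next result shows that the hypothesis on the torus is needed.

**Proposition 2.8.** *Let $k$ have characteristic zero. Let $X$ be a smooth projective toric model of a torus $T$ that is not retract rational, and put $K=k(T)$. Then $\varphi$ is not surjective for $X_K$ in degree $\dim T$.*

*Proof.* For every extension $K'/K$, the group $\mathrm{Pic}(X_{K'})$ injects into the geometric Picard group, on which $T$ acts trivially. So translation by a point of $T(K)$ preserves $\mathcal L$ up to isomorphism, and it fixes the image of $\varphi$ pointwise.

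If this image contained the class of $1\in T$, the generic point $\eta\in T(K)$ would be rationally equivalent to $1$ on $X_K$.

Consider the Cox torsor $U\to X$ under the torus $S$. Evaluating it at zero-cycles defines a homomorphism $A_0(X_K)\to H^1(K,S)$ ([CTS, Proposition 12]). The fibre over $1$ is trivial, so the fibre over $\eta$ would be trivial too. Then $U\to X$ would have a rational section. Since $U$ is open in an affine space, $T$ would be retract rational. ∎

The norm one torus of a biquadratic extension has dimension three and is not retract rational ([CTS]). So the surjectivity in degrees at most two, given by Theorem 2.4 (3), is best possible.

**Example 2.9.**

(i) *Weil restriction of a weighted projective line.* Let $\mathscr X$ be the Weil restriction of $\mathcal P(a,b)$ along a separable quadratic extension, and put $n=ab$. Take $E=\{x,y\}$ and $R=\emptyset$, with boundary classes $ax,bx,ay,by$. With $s=x+y$ and $q=xy$ we obtain
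$$A^*(\mathscr X)=\mathbb Z[s,q]\big/\big(n(s^2-2q),\ nsq,\ n^2q^2\big).$$
For even $n$, this gives $A^4(\mathscr X)=(\mathbb Z/n)^2\oplus\mathbb Z/2n$. In the split ring $\mathbb Z[x,y]/(nx^2,ny^2)$, the degree four part is killed by $n$. So $nq^2$ is a nonzero class that vanishes over the quadratic extension.

(ii) *A cubic twist.* Take the complete fan with rays $(2,-1)$, $(-1,2)$, $(-1,-1)$ from [I]. Let the Galois group of a cyclic cubic extension $L/k$ rotate the rays. A presentation has variables $x_1,x_2,x_3,z$ and one free orbit of relations $\ell_j=x_j-x_{j+1}-z$.

Put $e=x_1x_2x_3$. The trace embeds the coinvariants of $\mathbb Z[x_j,z]$ in the invariants, with quotient $\mathbb F_3[e,z]$. The two norms $e$ and $\ell_1\ell_2\ell_3$ map to the regular sequence $e,-z^3$ in this quotient. Corollary 2.6 therefore gives an exact sequence
$$0\to A^*(\mathscr X_L)_\Gamma\xrightarrow{\ \mathrm{tr}\ }A^*(\mathscr X)\to\mathbb F_3[z]/(z^3)\to0 .$$
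Here $A^*(\mathscr X_L)=\mathbb Z[x,z]/(3z,\ x^3-xz^2)$, and a generator of $\Gamma$ acts by $x\mapsto x-z$. Since $3z=0$ in $A^*(\mathscr X)$, we find
$$A^1(\mathscr X)\cong A^2(\mathscr X)\cong\mathbb Z\oplus\mathbb Z/3,\qquad A^i(\mathscr X)\cong\mathbb Z/3\quad(i\ge3).$$

(iii) *Dihedral and dicyclic groups.* Let $G$ have order $4m$, and put $\varepsilon=0$ if $G$ is dihedral and $\varepsilon=1$ if it is dicyclic. Take $E=\{x,y,z\}$ with weights $1,-1,m$ in $A=\mathbb Z/2m$. The relations are $x+y$, $mx-z$ and $my-z$, and the first has $n_j=\varepsilon$. With $q=xy$, Corollary 2.7 gives
$$A^*(BG)=\frac{\mathbb Z[t,z,q]}{\big(2t,\ \varepsilon t^2,\ 2z-\varepsilon mt,\ 2mq-\varepsilon tz,\ z^2+m^2q+(\varepsilon m+1)tz\big)}.$$
For $m=2$ this recovers the known Chow rings of the dihedral and quaternion groups of order eight.
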